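# Barrier Coverage with Non-uniform Lengths: An Approximation Scheme and a Sublinear Ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

In the min-sum *barrier coverage* problem, $n$ sensors on a line must be moved so that their ranges cover a segment, and the total movement is to be minimised. Let $\rho$ be the largest sensor radius divided by the smallest. The best known approximation ratio in terms of $\rho$ is $2\rho+O(\sqrt{\rho})$ (Gaspers, Gudmundsson, Mestre and Rümmele, ISAAC 2017).

We give a $(1+\varepsilon\rho)$-approximation that runs in $(1/\varepsilon)^{O(1/\varepsilon)}n^{O(1)}$ time. It yields an efficient polynomial time approximation scheme for bounded $\rho$, and a polynomial time $O(\rho\log\log\rho/\log\rho)$-approximation in general. Both consequences are close to best possible. Unless $\mathsf P=\mathsf{NP}$, no fixed bound $\rho>1$ admits a fully polynomial scheme, and the Exponential Time Hypothesis excludes the ratio $O(\rho/\log^{2+\varepsilon}\rho)$. We also prove that order-preserving solutions lose a factor of at most $\rho+1$, which answers a question of Gaspers et al.

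## 1 Introduction

A sensor network guards a border if every point of the border is within range of some sensor. Mobile sensors can close the gaps left by their deployment, but moving drains their batteries. This leads to the following problem.

Sensor $i\in\{1,\dots,n\}$ starts at $x_i\in\mathbb R$ and has radius $r_i>0$. A *solution* assigns new locations $y_i$ such that the intervals $[y_i-r_i,y_i+r_i]$ cover the *barrier* $[0,L]$. Its cost is $\sum_i|x_i-y_i|$, and $\mathrm{OPT}$ is the least possible cost.

We write $p_i=2r_i$ for the *length* of sensor $i$, and scale the instance so that $\min_i p_i=1$ and $\max_i p_i=\rho$. We assume $x_1\le\dots\le x_n$ and $0<L\le\sum_i p_i$. Running times count arithmetic operations on rationals of polynomial size.

### 1.1 Our Results and Related Work

**The Min-Sum model.** For equal radii, Czyzowicz et al. [8] solved the problem in $O(n^2)$ time, and Andrews and Wang [2] in $O(n\log n)$ time. For arbitrary radii, constant-factor approximation is NP-hard [8]. Benkoczi et al. [5] gave a fully polynomial time approximation scheme (FPTAS) for the case where all intervals start outside the barrier.

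The closest work is that of Gaspers et al. [12]. They compute a nearly optimal *order-preserving* solution in $O(n^3/\varepsilon^2)$ time and obtain the ratio $(2+\varepsilon)\rho+2/\varepsilon$. They also show that order-preserving solutions cannot guarantee a ratio below $\rho$, and that the ratio $\rho^{1-\varepsilon}$ is NP-hard to achieve. We know of no later improvement to these bounds.

Their first open problem asks whether the analysis of order-preserving solutions can be brought down to $\rho+O(1)$. In Section 2 we prove the bound $\rho+1$.

Our main result, Theorem 5 in Section 3, passes the limit of order-preserving solutions. It is a deterministic **$(1+\varepsilon\rho)$-approximation in $(1/\varepsilon)^{O(1/\varepsilon)}n^{O(1)}$ time**. For bounded $\rho$, this replaces a constant factor by $1+\varepsilon$. For unbounded $\rho$, it leads to the ratio **$O(\rho\log\log\rho/\log\rho)$ in polynomial time** (Corollary 6).

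In Section 4 we show that there is no FPTAS even when the radii are almost equal, unless $\mathsf P=\mathsf{NP}$ (Theorem 8). Under the Exponential Time Hypothesis (ETH), we raise the lower bound from $\rho^{1-\varepsilon}$ to $\rho/\log^{2+\varepsilon}\rho$ (Theorem 10). Thus, under ETH, the best polynomial time ratio is $\rho/\log^{\Theta(1)}\rho$.

**The Min-Max and Min-Num models.** Chen et al. [7] minimise the largest movement, for arbitrary radii, in $O(n^2\log n)$ time. We use their algorithm to estimate $\mathrm{OPT}$. Minimising the number of moved sensors was studied by Mehrandish et al. [16] and by Jiang et al. [14].

## 2 Order-Preserving Approximations

The *slacks* of a sequence of intervals $[a_1,b_1],\dots,[a_m,b_m]$ are
$$s_0=-a_1,\qquad s_j=b_j-a_{j+1}\quad(0<j<m),\qquad s_m=b_m-L .$$
They sum to the total length minus $L$. The sequence is a *chain* if no slack is negative. A chain covers the barrier, since $t\in[0,L]$ lies in the first interval with $b_j\ge t$.

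The *advance* of interval $j$ is $b_j-b_{j-1}$, where $b_0=0$. A sequence is a chain exactly when each advance is at most the length of its interval and the advances sum to at least $L$.

For Sections 2 and 3, fix an optimal solution $y$ and an inclusion-minimal set $S$ of sensors that covers the barrier in $y$.

**Observation 1.** *Sorted by centre, the intervals of $S$ in $y$ form a chain with nonnegative advances, and none contains another. A closed segment of length $D>0$ contains at most $2\lceil D\rceil$ of their centres.*

*Proof.* By minimality, every interval meets the barrier and none contains another. Hence the left ends and the right ends both increase, and a negative slack would leave a point uncovered. Intervals two places apart are disjoint, as otherwise the one between them is redundant. Their centres are therefore more than $1$ apart. ∎

Following [12], a solution is *order-preserving* if the barrier is covered by a set of sensors whose final locations increase with their indices. The analysis in [12] swaps two intervals at a time. We instead reorder all of $S$ at once.

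View the intervals of $S$ in $y$ as *slots* $1,\dots,m$, from left to right, with centres $c_j$, radii $R_j$ and slacks $s_j$. For $0<j<m$ let
$$g_j=c_{j+1}-c_j=R_j+R_{j+1}-s_j,$$
and note that $s_j\le2\min\{R_j,R_{j+1}\}$. Assign to slot $j$ the $j$-th sensor of $S$ in index order. Let $x'_j$ be its initial location and $R'_j$ its radius. Writing $t^+=\max\{t,0\}$, define
$$E_j=2\sum_{l\le j}(R'_l-R_l),\qquad \mu_j=(R_j-R'_j)^+ .$$
In particular $E_0=E_m=0$.

**Observation 2.** *We have (a) $\sum_j|x'_j-c_j|\le\mathrm{OPT}$, (b) $\sum_j\mu_j\le\mathrm{OPT}$, and (c) $\sum_{0<j<m}g_j|E_j|\le(\rho-1)\mathrm{OPT}$.*

*Proof.* (a) The sorted matching between two sets of points on a line has minimum total length.

(b) Suppose the sensor assigned to slot $j$ occupies slot $l$ in $y$. Since no slot contains another,
$$|R_j-R'_j|\le|c_j-c_l|\le|c_j-x'_j|+|x'_j-c_l|.$$
By (a), these terms sum to at most $2\,\mathrm{OPT}$. The differences $R_j-R'_j$ sum to zero, so their positive parts sum to at most $\mathrm{OPT}$.

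(c) Let $P$ and $Q$ be the sets of sensors in the first $j$ slots before and after the reassignment, and let $\nu=|P\setminus Q|=|Q\setminus P|$. Then $|E_j|\le(\rho-1)\nu$. Take $t\in(c_j,c_{j+1})$. If $x'_j\le t$, every sensor of $Q\setminus P$ passes through $t$ on the way to its location in $y$. Otherwise every sensor of $P\setminus Q$ does. Integrating over $t$ proves the claim. ∎

**Theorem 1.** *There is an order-preserving solution of cost at most $(\rho+1)\mathrm{OPT}$.*

*Proof.* Place the sensor assigned to slot $j$ at $c_j+u_j$, with $u_j$ to be chosen. Relative to the slot, its left and right ends are displaced by
$$v_j=u_j+R_j-R'_j\qquad\text{and}\qquad w_j=u_j-R_j+R'_j .$$
The choice $u_j^*=(E_{j-1}+E_j)/2$ gives $v_j=E_{j-1}$ and $w_j=E_j$, so it preserves every slack. Among all $u$ that give a chain and have each $u_j$ between $0$ and $u_j^*$, take one that minimises $\sum_j|u_j|$.

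If $u_j>0$, then $v_j\le E_{j-1}$ and $w_j\le E_j$. Moreover, the slack after interval $j$ is then zero, since otherwise $u_j$ could be decreased.

Let $J=\{j:u_j>0,\ w_j>0\}$. Since $E_m=0$, we have $m\notin J$. Put $\Phi_j=w_j(w_j+2R_j-1)/2$ for $j\in J$, and $\Phi_j=0$ otherwise. All $\Phi_j$ are nonnegative. We claim that
$$w_j+\Phi_j-\Phi_{j+1}\le g_jE_j\qquad\text{for all } j\in J. \tag{1}$$
Write $w=w_j$, $v=v_{j+1}$ and $R=R_{j+1}$. The zero slack means that $v=w+s_j$. Also $w+\Phi_j=R_jw+w^2/2+w/2$.

*Case 1: $u_{j+1}\le0$.* Then $v\le R-1/2$, so $(w+1)/2\le w+1/2\le R-s_j$. Hence $w+\Phi_j\le g_jw\le g_jE_j$.

*Case 2: $u_{j+1}>0$.* Then $w\le v\le E_j$, and so
$$g_jE_j\ge\Big(R_j-\frac{s_j}2\Big)w+\Big(R-\frac{s_j}2\Big)v=R_jw+\frac{w^2}2+Rv-\frac{v^2}2 .$$
As $w\le v$, it suffices to show that $\Phi_{j+1}\ge tv/2$, where $t=v-2R+1$. This is clear if $t\le0$. If $t>0$, then $w_{j+1}=v-2R+2R'_{j+1}\ge t$. Thus $j+1\in J$ and $\Phi_{j+1}\ge t(t+2R-1)/2=tv/2$.

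Summing (1) over $J$ gives $\sum_{j\in J}w_j\le\sum_jg_jE_j^+$. Since $u_j\le w_j^++\mu_j$, we obtain
$$\sum_{u_j>0}u_j\le\sum_jg_jE_j^++\sum_{u_j>0}\mu_j .$$
Reflecting the line gives the same inequality for $-u$ and $-E$. By Observation 2, $\sum_j|u_j|\le\rho\,\mathrm{OPT}$, and the solution costs at most $(\rho+1)\mathrm{OPT}$.

Our chain lists its sensors in index order. Repeatedly delete an interval whose right end is at most that of its predecessor, or whose left end is at least that of its successor. This leaves a chain with increasing centres, so the solution is order-preserving. ∎

The algorithm of [12] comes within a factor $1+\varepsilon$ of the best order-preserving solution. It is therefore a $(1+\varepsilon)(\rho+1)$-approximation.

The additive constant in Theorem 1 cannot be lowered. Take two sensors of lengths $\rho>1$ and $1$, in this order, both at $1/2$, and let $L=\rho+\eta$ for a small $\eta>0$. Moving the long sensor costs $(\rho-1)/2+\eta$, whereas preserving the order costs at least $\rho-1+\eta$. The ratio tends to $2$ as $\eta\to0$, however close $\rho$ is to $1$.

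## 3 Approximations that Change the Order

Fix an integer $k\ge2$ and let $\Delta=\rho/k$. We would like to round all lengths to multiples of $\Delta$, but even a tiny loss of length can make an instance infeasible. We therefore split a sensor into a *token* of rounded length, which travels, and a *remainder*, which keeps the sensor's place in the left-to-right order. No length is lost, and travelling tokens need only be counted.

A *type* has a direction, *forward* or *backward*, and is of one of two kinds.

- A *private* type names a sensor $i$ and has token length $p_i$. Only sensor $i$ may use it.
- A *shared* type names an integer $c\in\{0,\dots,k-1\}$ and has token length $c\Delta$. Sensor $i$ may use it if $c\Delta<p_i\le(c+1)\Delta$.

When sensor $i$ uses a type, its remainder $e_i$ is $p_i$ minus the token length. Thus $e_i=0$ for private types and $0<e_i\le\Delta$ for shared types.

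A *plan* is a sequence of *events*. A *pickup* event specifies a sensor $i$, a type that $i$ may use, and an interval of length $e_i$. A *drop* event specifies a type and an interval of its token length. We require the following.

- **(P1)** The indices of the picked-up sensors strictly increase along the sequence.
- **(P2)** The events are paired into *trips*. A trip consists of a pickup and a drop of the same type. The pickup comes first exactly when the type is forward.
- **(P3)** The intervals form a chain.

Consider the trip of sensor $i$. Let $z_i$ be the centre of its drop interval, and let $\sigma_i\ge1$ be the distance between its two events in the sequence. Its *anchor* $\alpha_i$ is the initial location of the last sensor picked up before the drop if the trip is forward, and of the first sensor picked up after the drop if it is backward. The *value* of the plan is
$$\sum_{i\text{ private}}|x_i-z_i|\;+\sum_{i\text{ shared}}\big(|x_i-\alpha_i|+|\alpha_i-z_i|+\Delta\sigma_i\big).$$

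**Lemma 2.** *A plan can be turned, in polynomial time, into a solution whose cost is at most the value of the plan.*

*Proof.* For each trip, subtract $e_i$ from the length and the advance of the pickup, and add $e_i$ to the length and the advance of the drop. The result is still a chain. The pickup intervals are now points, and deleting a point merely adds two adjacent slacks. So the drop intervals, which now have the true sensor lengths, cover the barrier.

The transfer for sensor $i$ moves the centre of its own drop by $e_i/2$. It moves each of the $\sigma_i-1$ intervals inside the trip by $e_i$, and it moves no interval outside the trip. Hence the centres of the drops move by at most $\sum_ie_i\sigma_i\le\Delta\sum_{i\text{ shared}}\sigma_i$ in total. The triangle inequality completes the proof. ∎

### 3.1 Quality of Coarse Plans

Exact token counts would need $n^{\Theta(k)}$ states, so we restrict the counts to a geometric scale. Geometric rounding of counts along a tree is a known technique; see Das and Mathieu [9] and Lampis [15]. Here we enforce it by ending a few trips early.

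Let $h=\lceil\log_2(2n)\rceil$ and $\delta=1/(4hk)$. The *round numbers* are $0$ and $\lceil(1+\delta)^j\rceil$ for integers $j\ge0$. For every integer $f\ge0$ there is a round number in $[(1-\delta)f,f]$.

A *block* is a contiguous part of a plan. Its *signature* has two entries for each type: the number of pickups, and the number of drops, that lie in the block and whose partner lies outside it. A signature is *coarse* if

- its private entries sum to at most $4$, and
- for every shared type, with at most one exception, each of the two entries is a sum of two round numbers.

A plan is *coarse* if it can be split recursively into two blocks, down to single events, so that every block that arises has a coarse signature.

Let $d_i=|x_i-y_i|$, and call $i\in S$ *far* if $d_i>1/2$. Two sensors of $S$ *meet* if the closed segments they traverse in $y$ intersect. The *weight* $\omega_i$ of a far sensor is the number of sensors of $S$ that it meets, including itself. Let $W$ be the total weight of the far sensors.

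**Observation 3.** $W\le24\,\mathrm{OPT}$.

*Proof.* Assign each ordered pair counted by $W$ to a member that moves at least as far as the other. That member $i$ is far, and the other member $j$ satisfies $|y_j-y_i|\le2d_i$. By Observation 1 there are at most $2\lceil4d_i\rceil\le12d_i$ such sensors $j$. Each accounts for at most two ordered pairs. ∎

**Lemma 3.** *There is a coarse plan of value at most $(1+96\Delta)\mathrm{OPT}$.*

*Proof.* For each $i\in S$, create a pickup at coordinate $x_i$ and a drop at coordinate $y_i$. Sort the events by coordinate. In a tie, pickups come first, in index order. Call this sequence $\Sigma$. Far sensors use shared types and the others use private types, with the directions given by $\Sigma$.

*Step 1: shortening trips.* Build a binary tree of height at most $h$ whose leaves are the events of $\Sigma$, in order. Give each non-root node a left and a right *pocket*, both initially empty. The *hull* of a node is its left pocket, followed by its *core*, followed by its right pocket. The core of a leaf is its event. The core of an internal node is the concatenation of the hulls of its two children. We will move some drops into pockets, and the core of the root will be our plan.

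Define a network with vertices $v^\uparrow$ and $v^\downarrow$ for each non-root node $v$. It has arcs $u^\uparrow\to v^\uparrow$ and $v^\downarrow\to u^\downarrow$ when $u$ is a child of $v$, and an arc $u^\uparrow\to v^\downarrow$ when $u$ and $v$ are siblings. The network is acyclic, and all in-degrees and out-degrees are at most two. A shared trip with pickup leaf $u$ and drop leaf $v$ follows the unique path from $u^\uparrow$ to $v^\downarrow$. This path has fewer than $2h$ arcs.

Process the arcs in a topological order of their tails, treating each shared type separately. Suppose $f$ trips of the type still use the current arc, and let $f'$ be the largest round number not exceeding $f$. We *cut* the $f-f'$ trips of least weight, so that their paths now end at the tail of the arc.

- If the tail is $v^\uparrow$, the drop moves to the pocket of $v$ that faces the drop's old place.
- If the tail is $v^\downarrow$, the drop moves to the pocket of $v$ that faces the pickup.

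In both cases the drop ends up between its pickup and its old place, so (P1) and (P2) hold. Later cuts do not affect arcs already processed. In the end, every arc carries a round number of trips of each shared type.

At each arc we cut at most a $\delta$ fraction of the weight using it. The total weight $W'$ of the cut trips therefore satisfies
$$W'\le2h\delta W=W/(2k). \tag{2}$$

*Step 2: the sequence is coarse.* Fix a non-root node $v$ and a shared type. For the hull of $v$, the pickup entry counts the trips on arcs leaving $v^\uparrow$, and the drop entry counts those on arcs entering $v^\downarrow$. For the core of an internal node $v$, the pickup entry counts the trips on arcs entering $v^\uparrow$, and the drop entry counts those on arcs leaving $v^\downarrow$. Each count is a sum of two round numbers. For the core of a leaf all entries are $0$ or $1$, and for the root they are all $0$.

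Fix an order on the types, and arrange every pocket so that types increase away from the core. Split a hull by peeling off its pocket events one at a time, in decreasing order of type. At any moment, each shared type other than the current one has either its hull entries or its core entries. When the core of an internal node remains, split it into the hulls of the children, ignoring empty ones.

Private events never move. A private trip with exactly one event in one of these blocks must cross one of the two ends of the range of leaves of $v$ in $\Sigma$. The sensors crossing a given end all traverse a common point, so their centres $y_i$ lie in a segment of length $1$. By Observation 1 there are at most two of them. Hence all signatures that arise are coarse.

*Step 3: placing the intervals.* Let $\ell_j\in[0,p_j]$ be the advance of sensor $j$ in the chain of Observation 1. Give its pickup the advance $e_j$, and give its drop the possibly negative advance $\ell_j-e_j$. No advance exceeds the length of its interval, and the sum of the advances is unchanged. So (P3) holds.

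The right end of the drop of $i$ is the sum of all advances up to and including that drop. In comparison, $y_i+r_i=\sum_{j\in S:\,y_j\le y_i}\ell_j$. We bound the contribution of each $j\in S$ to $|z_i-y_i|$.

- If $j=i$, the contribution is $e_i/2$, in either direction of travel.
- If $j$ does not meet $i$, both events of $j$ remain on their original side of the drop of $i$. The contribution is zero.
- If $j\ne i$ meets $i$ and neither trip is cut, the two drops have the same order as in $y$. The contribution is at most $e_j$.
- Otherwise, $j$ meets $i$ and one of them is cut. We compare a number in $\{0,e_j,\ell_j-e_j,\ell_j\}$ with a number in $\{0,\ell_j\}$. The contribution is at most $\rho$.

The last case occurs for at most $2W'$ ordered pairs. Together with (2), this gives
$$\sum_{i\in S}|z_i-y_i|\le\Delta W+2\rho W'\le2\Delta W .$$

Finally, let $i$ be far. Its anchor lies between $x_i$ and $y_i$, so $|x_i-\alpha_i|+|\alpha_i-z_i|\le d_i+|z_i-y_i|$. Every event inside its trip belongs to a sensor that meets $i$, so $\sigma_i\le2\omega_i$. The value of the plan is thus at most $\mathrm{OPT}+4\Delta W$, and Observation 3 completes the proof. ∎

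### 3.2 Computing Good Plans

**Lemma 4.** *Suppose that $\rho\le nk$ and that we know a number $\lambda>0$ with $\lambda\le\mathrm{OPT}\le n\lambda$. Then a plan of value at most $(1+102\Delta)\mathrm{OPT}$ can be computed in $k^{O(k)}n^{O(1)}$ time.*

*Proof.* We first distribute the value over the events. Consider an event at position $t$ in the sequence, whose interval has centre $z$. We charge it as follows, where $i$ is the sensor it names and $\alpha$ is its anchor.

| type | pickup | drop |
|---|---|---|
| private | $0$ | $\lvert x_i-z\rvert$ |
| shared, forward | $-x_i-\Delta t$ | $\alpha+\lvert\alpha-z\rvert+\Delta t$ |
| shared, backward | $x_i+\Delta t$ | $-\alpha+\lvert\alpha-z\rvert-\Delta t$ |

By (P1) and (P2), forward trips have $\alpha_i\ge x_i$ and backward trips have $\alpha_i\le x_i$. Hence the charges sum to the value. No charge depends on how the events are paired.

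*Discretisation.* Let $q=\lambda/(kn^2)$. A *draft* is a sequence of events that satisfies (P1) and (P2), has all slacks at least $-q$, and has total length at least $L$. Its *price* is the sum of its charges, each rounded up to a multiple of $q$.

Take the plan of Lemma 3, and translate each interval to the right by less than $q$ so that its right end is a multiple of $q$. This gives a draft $\Pi$ of price at most $(1+96\Delta)\mathrm{OPT}+3nq$.

Let $M=Cn^3k\lambda$ for a sufficiently large absolute constant $C$. We claim that every charge in $\Pi$ has absolute value at most $M$, and that every right end is within $M$ of $0$ or of some $x_i+r_i$.

- If no sensor is far, all types are private. Before the translation we then have $z_i=y_i$, and every right end is $0$ or some $y_i+r_i$. The claim follows from $\mathrm{OPT}\le n\lambda$.
- If some sensor is far, then $n\lambda>1/2$, and so $n\rho\le2n^3k\lambda$. All right ends and all terms in the table are $O(n\rho+\mathrm{OPT})$ in absolute value, which again gives the claim.

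It therefore suffices to consider $(nk)^{O(1)}$ right ends and rounded charges.

The *label* of an event lists its kind, its type, its sensor if it is a pickup, its position $t\le2n$, and its right end. It also lists the indices of the nearest pickups strictly before and after the event, with $0$ and $n+1$ standing for none. A label determines the length and the charge of the event. Only $(nk)^{O(1)}$ labels respect the bounds above. Correctness of the labels, condition (P1) and the bounds on the slacks are all conditions on consecutive labels, or on the first or last label.

*The dynamic program.* A *fragment* is a string of labels that satisfies the conditions on consecutive labels, with some of its events paired into trips. Its signature counts the unpaired events. Its *key* consists of its first label, its last label, its signature and its price.

Two fragments are *joined* by concatenating them, provided the two adjacent labels are compatible, and forming any number of new trips with one event in each fragment. The keys obtainable in this way depend only on the two given keys. For a proposed resulting key, the number of new trips of each type is determined, so feasibility can be tested in polynomial time.

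Start from single events, and proceed by increasing number of events, which can be read from the key. For each key with a coarse signature, store a fragment of maximum total length among all joins of stored fragments that have this key. Lengths are never rounded.

By induction on the recursive splitting of $\Pi$, each of its blocks has a stored fragment with the same key and at least the same total length. In particular, some stored fragment is a draft with the same price as $\Pi$. Select a stored draft of least price.

*Repair.* The negative slacks of this draft total at most $(2n+1)q\le3nq$ in absolute value. The sum of all its slacks is nonnegative, because its total length is at least $L$. So we can raise the negative slacks to zero, and lower positive slacks by the same total without making them negative. Each interval moves by at most $3nq$. We obtain a plan of value at most
$$(1+96\Delta)\mathrm{OPT}+3nq+3n^2q\le(1+96\Delta)\mathrm{OPT}+6\lambda/k\le(1+102\Delta)\mathrm{OPT}.$$

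*Running time.* There are $O(kh^2)$ round numbers up to $2n$, and a signature has $4k$ shared entries. The exceptional type and the private entries contribute a factor of $kn^{O(1)}$. So there are $(kh)^{O(k)}n^{O(1)}$ keys. Since $h^a\le a!\,e^h$ for every integer $a\ge0$, this number is $k^{O(k)}n^{O(1)}$. The running time is polynomial in the number of keys. ∎

**Theorem 5.** *For every $\varepsilon\in(0,1/2]$, a solution of cost at most $(1+\varepsilon\rho)\mathrm{OPT}$ can be computed in $(1/\varepsilon)^{O(1/\varepsilon)}n^{O(1)}$ time.*

*Proof.* Let $k=\lceil102/\varepsilon\rceil$. Use the algorithm of [7] to compute a solution that minimises the largest movement, and let $\lambda$ be that movement. This solution costs at most $n\lambda$, and $\lambda\le\mathrm{OPT}\le n\lambda$. If $\lambda=0$ or $\rho>nk$, it already has the required cost. Otherwise apply Lemmas 4 and 2. ∎

**Corollary 6.** *(a) A $(1+\varepsilon)$-approximation can be computed in $(\rho/\varepsilon)^{O(\rho/\varepsilon)}n^{O(1)}$ time. (b) For $\rho\ge4$, an $O(\rho\log\log\rho/\log\rho)$-approximation can be computed in $n^{O(1)}$ time.*

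*Proof.* For (a), apply Theorem 5 with $\varepsilon/\rho$. For (b), apply it with $\varepsilon=\log_2\log_2 n'/\log_2 n'$, where $n'=\max\{n,16\}$. This takes polynomial time. Return the cheaper of the result and the min-max solution. If $n\ge\sqrt\rho$, the former has the claimed ratio. Otherwise the latter has ratio at most $n<\sqrt\rho$. ∎

## 4 Inapproximability Results

Both reductions use gaps separated by long walls of short sensors, an idea due to Czyzowicz et al. [8].

A *bin instance* has $m$ items of sizes $p_1,\dots,p_m\ge1$ and $b$ bins of positive sizes. The items and the bins have the same total size $A$. In a partition of the items among the bins, a bin is *exact* if the sizes of its items add up to its own size. Let $\beta_j$ be the total size of the first $j$ bins, and let $p(X)$ be the total size of a set $X$ of items. Define
$$\Psi=\min_{X_1\subseteq\dots\subseteq X_{b-1}}\ \sum_{j=1}^{b-1}\big(|p(X_j)-\beta_j|+m-|X_j|\big).$$

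Given a positive integer $N$, we build a barrier of length $A+(b-1)N$. For each $j<b$, *wall* $j$ consists of $N$ sensors of length $1$ that tile $[\beta_j+(j-1)N,\ \beta_j+jN]$. Item $i$ becomes a sensor of length $p_i$ centred at $0$.

**Lemma 7.** *This instance satisfies $N\Psi\le\mathrm{OPT}\le N\Psi+mA$.*

*Proof.* The lengths sum to $L$, so every solution tiles the barrier. The wall sensors are identical, so we may assume that they keep their order. If a sensor of wall $j$ ends with the item set $X$ to its left, it has moved by $|p(X)-\beta_j|$. An item moves by the number of wall sensors to its left, plus an amount in $[0,A]$.

Up to an additive term in $[0,mA]$, the cost is therefore the sum of $|p(X)-\beta_j|+m-|X|$ over all wall sensors. Taking the smallest term in each wall gives the lower bound. Keeping each wall contiguous, with the items placed according to optimal sets $X_j$, gives the upper bound. ∎

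**Theorem 8.** *For every fixed rational $\eta\in(0,1]$, the problem restricted to $\rho\le1+\eta$ is NP-hard, and it has no FPTAS unless $\mathsf P=\mathsf{NP}$.*

*Proof.* In 3-Partition we are given $m=3b$ positive integers $a_i$ with sum $bT$, and we ask for a partition into triples of sum $T$. This is NP-hard for polynomially bounded $T$ [11]. After adding $bT$ to every number and updating $T$, we have $a_i\le T$, and for $j\le b$ any set of more than $3j$ numbers has sum greater than $jT$.

Take item sizes $1+\eta a_i/T$ and $b$ bins of size $3+\eta$. Write $g=|X_j|-3j$ and $G=\sum_{i\in X_j}a_i-jT$. The $j$-th term of $\Psi$ is
$$m-3j+|g+\eta G/T|-g.$$
It equals $m-3j$ if $g=G=0$. Otherwise it is larger by at least $\eta/T$, because $g$ and $G$ are integers and $g>0$ implies $G>0$.

Let $\Psi_0=\sum_{j=1}^{b-1}(m-3j)$ and $N=\lceil2mAT/\eta\rceil$. By Lemma 7, yes-instances give $\mathrm{OPT}\le N\Psi_0+mA$, and no-instances give $\mathrm{OPT}\ge N\Psi_0+2mA$. All these quantities are polynomially bounded, so an FPTAS would separate the two cases. ∎

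ETH states that 3-SAT needs time exponential in the number of variables. We use a standard consequence of the sparsification lemma [13], the quasi-linear PCP theorem [10] and the reduction to bounded occurrence [17].

> There are constants $\gamma>0$ and $D\ge3$ with the following property. Consider 3-CNF formulas with $s$ clauses in which each variable occurs at most $D$ times. Under ETH, for no $\eta>0$ can an algorithm running in $2^{O(s^{1-\eta})}$ time distinguish satisfiable formulas from *bad* ones, in which every assignment violates at least $\gamma s$ clauses.

**Lemma 9.** *For every fixed integer $d\ge1$, such a formula can be transformed in polynomial time into a bin instance with $m,b=O(s)$, integer sizes, and items of size $O(s^{1+4/d})$. If the formula is satisfiable, some partition makes every bin exact. If it is bad, every partition has at least $\gamma s/D$ inexact bins.*

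The proof is in the appendix.

**Theorem 10.** *Under ETH, there is no polynomial time $O(\rho/\log^{2+\varepsilon}\rho)$-approximation algorithm for any constant $\varepsilon>0$.*

*Proof.* Choose $d$ and $\eta>0$ with $(1-\eta)(2+\varepsilon)>2+4/d$. Multiply all sizes in Lemma 9 by $U=2^{\lceil s^{1-\eta}\rceil}$, and apply Lemma 7 with $N=mA$. The resulting instance has size $2^{O(s^{1-\eta})}$, and $U\le\rho=O(Us^{1+4/d})$.

If the formula is satisfiable, then $\Psi\le mb$, and so $\mathrm{OPT}=O(s^2N)$.

Suppose the formula is bad. Nested sets $X_j$ define a partition in which bin $j$ receives $X_j\setminus X_{j-1}$, where $X_0$ is empty and $X_b$ contains all items. If bin $j$ is inexact, then $p(X_{j-1})\ne\beta_{j-1}$ or $p(X_j)\ne\beta_j$. So at least $\gamma s/(2D)$ terms of $\Psi$ are at least $U$, and $\mathrm{OPT}=\Omega(sUN)$.

The two cases differ by a factor of $\Omega(U/s)=\Omega(\rho/s^{2+4/d})$. Since $\log_2\rho\ge s^{1-\eta}$, this factor grows faster than $\rho/\log^{2+\varepsilon}\rho$. The supposed algorithm would therefore distinguish the cases in $2^{O(s^{1-\eta})}$ time. ∎

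## 5 Conclusion

Min-sum barrier coverage has an efficient approximation scheme whenever the radii are within a constant factor of each other. For arbitrary radii, its approximability under ETH is $\rho$ divided by a polylogarithmic factor. The following questions remain open.

1. What is the right exponent of $\log\rho$? Our bounds place it between $1$ and $2$.
2. Is the worst-case loss of order-preserving solutions exactly $\max\{\rho,2\}$ for $\rho>1$?
3. The polynomial in Theorem 5 has high degree. Can the ratio $1+\varepsilon\rho$ be achieved in nearly cubic time for fixed $\varepsilon$?

## References

1. A. Abboud, K. Bringmann, D. Hermelin, D. Shabtay. SETH-based lower bounds for Subset Sum and Bicriteria Path. SODA 2019.
2. A. M. Andrews, H. Wang. Minimizing the aggregate movements for interval coverage. *Algorithmica*, 2017.
3. F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Natl. Acad. Sci. USA*, 1946.
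4. V. E. Beneš. *Mathematical Theory of Connecting Networks and Telephone Traffic*. Academic Press, 1965.
5. R. Benkoczi, Z. Friggstad, D. Gaur, M. Thom. Minimizing total sensor movement for barrier coverage by non-uniform sensors on a line. ALGOSENSORS 2015.
6. K. Bringmann, A. Dürr, K. Węgrzycki. Tight (S)ETH-based lower bounds for pseudopolynomial algorithms for bin packing and multi-machine scheduling. arXiv:2603.12999, 2026.
7. D. Z. Chen, Y. Gu, J. Li, H. Wang. Algorithms on minimizing the maximum sensor movement for barrier coverage of a linear domain. *Discrete Comput. Geom.*, 2013.
8. J. Czyzowicz et al. On minimizing the sum of sensor movements for barrier coverage of a line segment. ADHOC-NOW 2010.
9. A. Das, C. Mathieu. A quasi-polynomial time approximation scheme for Euclidean capacitated vehicle routing. SODA 2010.
10. I. Dinur. The PCP theorem by gap amplification. *J. ACM*, 2007.
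11. M. R. Garey, D. S. Johnson. *Computers and Intractability*. Freeman, 1979.
12. S. Gaspers, J. Gudmundsson, J. Mestre, S. Rümmele. Barrier coverage with non-uniform lengths to minimize aggregate movements. ISAAC 2017; arXiv:1709.10285.
13. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.*, 2001.
14. R. Jiang, K. Jiang, M. Jiang. Moving intervals for packing and covering. arXiv:2109.00579, 2021.
15. M. Lampis. Parameterized approximation schemes using graph widths. ICALP 2014.
16. M. Mehrandish, L. Narayanan, J. Opatrny. Minimizing the number of sensors moved on line barriers. WCNC 2011.
17. C. H. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. *J. Comput. Syst. Sci.*, 1991.

## A Missing Proofs

*Proof of Lemma 9.* Two classical tools keep the numbers small. The first is Behrend's convexity argument [3], which is used for related lower bounds in [1, 6]. The second is Beneš routing [4]: every permutation of $\{1,\dots,K\}^d$ is a composition of $2d-1$ permutations, the $\ell$-th of which changes only one fixed coordinate $\kappa_\ell$. Such a decomposition can be found in time polynomial in $K^d$.

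*The graph.* Let $K=\lceil(3s)^{1/d}\rceil$. Give the variables distinct *names* in $\{1,\dots,K\}^d$, and do the same for the clauses. Split the bipartite incidence graph of variables and clauses into $D$ matchings. Extend each matching to a permutation of the names, and decompose it as above.

Replace each incidence by a directed path from the variable to the clause, with one edge in each *layer* $0,\dots,2d-1$. The edge in layer $0$ has the name of the variable. The name in layer $\ell$ is the image of the previous name under the $\ell$-th permutation. The last edge thus has the name of the clause.

The *colour* of an edge is the pair formed by its matching and its layer. Edges of the same colour have different names, and edges at the same vertex have different colours. The vertex set $V$ has size $O(s)$.

*The items.* Each edge has two items, with *marks* $0$ and $1$. The head of the edge reads the mark it receives as a truth value, and the tail reads the complement of the mark it receives. So the two ends read the same value when they receive different items.

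A *pattern* at a vertex $v$ lists one mark for each incident edge. We write it as a vector indexed by colours, with zeros for absent colours. At a clause vertex, a pattern is *legal* if the values read satisfy the clause. At any other vertex, it is legal if the values read are all equal. Let $\mathcal R_v$ be the set of legal patterns at $v$. Only a constant number of different sets $\mathcal R$ occur. For each of them and each $\pi\in\mathcal R$, create $2|V|$ *helper* items $(\mathcal R,\pi)$.

Each item has a vector of nonnegative integer fields. There is an indicator field for each colour and for each set $\mathcal R$, and a mark field for each colour. There are also $d$ name fields, one norm field and two tag fields. Fields not mentioned below are zero.

- An item of an edge with name $u$ has $1$ in the indicator of its colour, and its mark in the mark field of its colour. It has $u$ in the name fields and $\|u\|^2$ in the norm field. If its layer is $\ell\ge1$, it has $u_{\kappa_\ell}$ in tag field $\ell\bmod2$.
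- A helper $(\mathcal R,\pi)$ has $1$ in the indicator of $\mathcal R$, and $\mathbf 1-\pi$ in the mark fields.

*The bins.* The *target* of $v$ is the sum of the vectors of the edge items in a legal pattern $\pi$ and of the helper $(\mathcal R_v,\pi)$. All its mark fields equal $1$, so it does not depend on $\pi$.

Encode vectors as integers in mixed radix, where the radix of a field is one more than $D+1$ times its largest entry in any item. Sums of at most $D+1$ items then produce no carries. The product of the radices is $Q=O(K^{d+4})=O(s^{1+4/d})$.

The size of an item is $Q$ plus its code. Each vertex $v$ has a bin of size $(\deg v+1)Q$ plus the code of its target. One extra bin makes the two totals equal. Its size is positive, since the vertex bins exceed the edge items by less than $2Q|V|$ in total, while the helpers have total size at least $2Q|V|$.

If the formula is satisfiable, send the value of each variable along its paths, and give each vertex the corresponding edge items and helper. Put the remaining helpers in the extra bin. Then all bins are exact.

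*Exact bins hold the intended items.* Suppose the bin of $v$ is exact. Because of the offset $Q$, it holds exactly $\deg v+1$ items, and their vectors sum to the target. By the indicator fields, it holds one helper for $\mathcal R_v$ and one edge item of each colour present at $v$. We claim that these edge items have the correct names.

If $v$ is a variable or a clause, all its edges have the same name $u$. The received names $u^1,\dots,u^g$ have sum $gu$, and their squared norms have sum $g\|u\|^2$. Hence $\sum_j\|u^j-u\|^2=0$.

If $v$ lies between layers $\ell-1$ and $\ell$, tag field $\ell\bmod2$ shows that coordinate $\kappa_\ell$ of the layer-$\ell$ item is correct. The name fields then show the same for the other item. The two intended names agree on all remaining coordinates, so the previous argument applies to those coordinates.

A colour and a name identify an edge. The bin therefore holds one item of each edge at $v$. By the mark fields, these items form a legal pattern.

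*Bad formulas.* Take any partition. Give each variable whose bin is exact the value that it reads, and set the other variables arbitrarily. If all vertices on the paths of a clause have exact bins, these values reach the clause unchanged and satisfy it. So every violated clause has an inexact bin on one of its paths. Each vertex lies on the paths of at most $D$ clauses. Hence, if the formula is bad, at least $\gamma s/D$ bins are inexact. ∎
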